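# A short proof of Hollander's invariance theorem for sheaves on stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollander proved that a local weak equivalence of presheaves of groupoids induces a Quillen equivalence of slice categories and an equivalence of categories of sheaves. We give a direct proof. The left Kan extension is given by the formula for an induced $G$-set, and four one-line computations show that its unit and counit are locally bijective. The homotopical description of sheaves, on which the original proof rests, becomes a consequence. We also recover the invariance and descent theorems for quasi-coherent modules.

## 1. Introduction

### Setting

Let $C$ be a small site and $P$ the category of presheaves of small groupoids on $C$. We identify objects of $C$ with the presheaves they represent.

For $M\in P$, the site $C/M$ has as objects the $a\in M(X)$, for $X\in C$. An arrow from $a'\in M(Y)$ to $a\in M(X)$ is a pair $(u,\alpha)$ with $u:Y\to X$ and $\alpha:a'\to a|_Y$. A family is a cover if its image in $C$ is one. Write $\mathrm{Sh}(M)$ for the category of sheaves of sets on $C/M$, and $F^\#$ for the sheafification of a presheaf $F$. A map $p:N\to M$ gives a restriction functor $p^*$ on presheaves. Its left adjoint $p_!$ is left Kan extension.

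"Locally" means "after restriction to each member of some cover of $X$". Call $p:N\to M$ a *local equivalence* if, for all $X\in C$ and $b,b'\in N(X)$:

- **(L1)** every object of $M(X)$ is locally isomorphic to an object in the image of $p$;
- **(L2)** every arrow $pb\to pb'$ is locally of the form $p\beta$ with $\beta:b\to b'$;
- **(L3)** two arrows $b\to b'$ with the same image under $p$ are locally equal.

Let $P_L$ be the local model structure on $P$. It is the left Bousfield localization of the levelwise model structure at the Čech maps $|U_\bullet|\to X$ of covers. Its weak equivalences are the local equivalences [H1, Theorem 5.7]. We use this description, as [H2] does. Section 5 reproves it, so that no work is left inside this citation.

For a presheaf $G$ on $C/M$, let $BG\to M$ be its presheaf of groupoids of elements. The objects of $BG(X)$ are the pairs $(a,t)$ with $a\in M(X)$ and $t\in G(a)$. An arrow $(a',t')\to(a,t)$ is an arrow $a'\to a$ of $M(X)$ that pulls $t$ back to $t'$.

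**Theorem** (Hollander [H2, Theorem 4.7]). *Let $p:N\to M$ be a weak equivalence in $P_L$.*

**(a)** *The functor $p^*:\mathrm{Sh}(M)\to\mathrm{Sh}(N)$ is an equivalence. Its left adjoint and inverse is $F\mapsto(p_!F)^\#$.*

**(b)** *Composition with $p$ and pullback along $p$ form a Quillen equivalence*
$$L:P_L/N\rightleftarrows P_L/M:R.$$

**(c)** *The derived equivalence in* (b) *restricts to the equivalence in* (a). *That is, $B:\mathrm{Sh}(M)\to\mathrm{Ho}(P_L/M)$ is fully faithful, likewise for $N$, and there are natural isomorphisms*
$$\mathbf RR(BG)\cong B(p^*G),\qquad \mathbf LL(BF)\cong B\big((p_!F)^\#\big).$$

### Previous proofs

Hovey [Ho, Theorem 3.2] proved invariance for sheaves of modules over sites of affine schemes, assuming that $p$ is levelwise fully faithful. He checks faithfulness, fullness and essential surjectivity of $p^*$ in turn. Jardine [J] proved invariance of the homotopy category of simplicial presheaves on $C/M$.

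Hollander first characterizes the fibrations of $P_L$ by constructing generating trivial cofibrations. She then embeds sheaves in the homotopy category, obtains (b) from right properness, and deduces (a) by rectifying fibrations with homotopically discrete fibres. Related invariance results for general fibred categories are due to Stanculescu [St] and to Bartoli and Caramello [BC].

The two shortest routes to (a) that I know each rest on a further theorem.

- The Stacks Project [SP], working over the fppf site, checks the hypotheses of a general comparison lemma for sites (compare [KM]). The work lies in that lemma. Its proof uses the right Kan extension, whose sections are compatible families indexed by comma categories and have to be constructed by gluing.
- An approach suggested by Hopkins and sketched in [H2, §5.5] regards a sheaf on $M$ as a map to a stack of sheaves. It needs the gluing theorem for sheaves, which is itself the case $|U_\bullet|\to X$ of (a). It also needs the fact that mapping into a stack inverts local equivalences.

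### What is new

The contribution is the proof, which occupies Sections 2 and 3.

Because the fibres are groupoids, an element of the *left* Kan extension is a single symbol $s\otimes\alpha$, and equality of two symbols is witnessed by a single arrow. Part (a) therefore reduces to four computations, each using one of (L1)–(L3) once. There are no compatible families, cocycle conditions or independence-of-choice arguments. The only input is sheafification, which already occurs in the statement. Part (c) then follows from (a), reversing the original order and removing the need to analyse the fibrations of $P_L$.

The induction formula is classical, and the description of presheaves on $C/M$ used below appears in [J, Lemma 12]. Section 4 derives the other general results of [H2]. No result of [H2] is used.

## 2. Proof of (a)

A map of presheaves is a *local bijection* if every section of the target locally lifts, and any two sections with the same image are locally equal. We use the basic property of sheafification: $f$ is a local bijection if and only if $f^\#$ is invertible ([MM, Chapter III], [DI, Lemma 6.8]). Thus $F\to F^\#$ is a local bijection, local bijections satisfy two-out-of-three, and a local bijection between sheaves is invertible.

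Every arrow of $C/M$ factors as $(u,\alpha)=(u,1)(1,\alpha)$. So a presheaf $G$ on $C/M$ consists of sets $G(a)$ with two compatible operations:

- restriction along arrows of $C$;
- a right action $G(a)\to G(a')$, $t\mapsto t\alpha$, of the arrows $\alpha:a'\to a$ of $M(X)$.

As $(1,\alpha)$ is invertible, being a sheaf and being a local bijection involve only restriction along covers in $C$. Since $(p^*G)(b)=G(pb)$, the functor $p^*$ preserves sheaves and local bijections.

**The Kan extension.** Let $F$ be a presheaf on $C/N$ and let $a\in M(X)$. Define $(p_!F)(a)$ to be the set of triples
$$b\in N(X),\qquad s\in F(b),\qquad \alpha:a\to pb,$$
written $s\otimes\alpha$, modulo the relation
$$s\beta\otimes\alpha'=s\otimes(p\beta)\alpha'\qquad(\beta:b'\to b,\quad \alpha':a\to pb').\tag{1}$$
Since $N(X)$ is a groupoid, (1) is already an equivalence relation. Restrict triples componentwise and put $(s\otimes\alpha)\gamma=s\otimes\alpha\gamma$. This makes $p_!F$ a presheaf on $C/M$.

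Maps $\varphi:F\to p^*G$ correspond bijectively to maps $p_!F\to G$, by $s\otimes\alpha\mapsto\varphi(s)\alpha$. So this is indeed the left Kan extension, with unit and counit
$$\eta:F\to p^*p_!F,\quad s\mapsto s\otimes1,\qquad\qquad \varepsilon:p_!p^*G\to G,\quad t\otimes\alpha\mapsto t\alpha.$$

**The four computations.** Let $p$ be a local equivalence.

1. *$\eta$ is locally surjective.* Take $s\otimes\alpha\in(p_!F)(pb')$, with $\alpha:pb'\to pb$. By (L2), locally $\alpha=p\beta$, and then $s\otimes\alpha=s\beta\otimes1$.

2. *$\eta$ is locally injective.* If $s,s'\in F(b)$ and $s'\otimes1=s\otimes1$, then $s'=s\beta$ for some $\beta:b\to b$ with $p\beta=1$. By (L3), locally $\beta=1$.

3. *$\varepsilon$ is locally surjective.* Take $t\in G(a)$. By (L1), locally there is an arrow $\alpha:a\to pb$, and then $t=\varepsilon(t\alpha^{-1}\otimes\alpha)$.

4. *$\varepsilon$ is locally injective.* Suppose $t'\alpha'=t\alpha$. By (L2), locally $\alpha\alpha'^{-1}=p\beta$. Then $t'=t(p\beta)$, so $t'\otimes\alpha'=t\otimes(p\beta)\alpha'=t\otimes\alpha$.

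**Conclusion.** On sheaves, $F\mapsto(p_!F)^\#$ is left adjoint to $p^*$, with unit and counit
$$F\xrightarrow{\ \eta\ }p^*p_!F\longrightarrow p^*\big((p_!F)^\#\big),\qquad\qquad (p_!p^*G)^\#\xrightarrow{\ \varepsilon^\#\ }G.\tag{2}$$
Both are local bijections between sheaves, hence isomorphisms. ∎

## 3. Proof of (b) and (c)

**(b)** The functor $L$ preserves cofibrations and weak equivalences, so $(L,R)$ is a Quillen pair. Let $q:Z\to M$ be a fibration in $P_L$. It is in particular a levelwise fibration, so arrows lift along it. We check that the projection $r:N\times_MZ\to Z$ is a local equivalence.

- (L1) Given $z\in Z(X)$, locally there is an arrow $pb\to qz$. Lift it to an arrow $z'\to z$. Then $z\cong r(b,z')$.
- (L2) Given objects $(b,z)$, $(b',z')$ and an arrow $\gamma:z\to z'$, locally $q\gamma=p\beta$. Then $\gamma=r(\beta,\gamma)$.
- (L3) Parallel arrows $(\beta,\gamma)$ and $(\beta',\gamma)$ satisfy $p\beta=q\gamma=p\beta'$, so they are locally equal.

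A map $f:A\to RZ$ over $N$ has adjoint $rf:LA\to Z$. By two-out-of-three, one is a weak equivalence if and only if the other is. Hence $(L,R)$ is a Quillen equivalence. ∎

**(c)** Let $G$ be a sheaf on $M$ and let $q:A\to M$ be any map. A lift of $q$ to $BG$ is a choice of $t_x\in G(qx)$ for each object $x$ of $C/A$, compatible with all arrows. Thus
$$\mathrm{Hom}_{P/M}(A,BG)=\mathrm{Hom}_{\mathrm{Sh}(A)}(1,q^*G).$$
By (a), this functor of $A$ sends weak equivalences to bijections.

In particular $BG\to M$ has the right lifting property against trivial cofibrations, so $BG$ is fibrant in $P_L/M$. Cofibrant replacement of $A$ does not change the set of maps to $BG$. Homotopic maps to $BG$ are equal, because the two ends of a cylinder are sections of the same weak equivalence. Therefore
$$\mathrm{Hom}_{\mathrm{Ho}(P_L/M)}(A,BG)=\mathrm{Hom}_{P/M}(A,BG).$$
For $A=BG'$ the right side is $\mathrm{Hom}(G',G)$, by the definition of $B$. So $B$ is fully faithful.

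Since $BG$ is fibrant, $\mathbf RR(BG)\cong N\times_MBG=B(p^*G)$. Taking $G=(p_!F)^\#$ and applying $\mathbf LL$ gives the second isomorphism, by (a) and (b). ∎

This completes the proof of the Theorem.

## 4. Consequences

### Sheaves as fibrations

**Corollary 1** ([H2, 4.1 and 4.6]). *Up to isomorphism over $M$, the maps $BG\to M$ with $G$ a sheaf are exactly the fibrations in $P_L$ with levelwise discrete fibres.*

*Proof.* We have just seen that such maps are fibrations, and their fibres are the sets $G(a)$.

Conversely, arrows lift uniquely along a fibration with discrete fibres. So such a fibration is isomorphic to $BG$, where $G$ is the presheaf of its fibres. The map $BG\to B(G^\#)$ is a local equivalence: (L1) and (L2) follow from local surjectivity and local injectivity of $G\to G^\#$, and (L3) is automatic. Both objects are fibrant over $M$. By Ken Brown's lemma, applied to the right Quillen identity functor to the levelwise structure, the map is a levelwise equivalence. It is therefore bijective on fibres, so $G\cong G^\#$. ∎

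### Other coefficients

A presheaf $F$ with values in a locally small category $D$ is a sheaf if $\mathrm{Hom}(d,F(-))$ is a sheaf for every $d\in D$. Write $\mathrm{Sh}(M,D)$ for the category of these.

Let $\mathcal O$ be a sheaf of rings on $M$. An $\mathcal O$-module $F$ is *quasi-coherent* if, for every $a:X\to M$, the module $a^*F$ is locally the cokernel of a map of free $a^*\mathcal O$-modules.

**Corollary 2** (compare [H2, 4.9–4.12]). *A local equivalence $p:N\to M$ induces equivalences*
$$\mathrm{Sh}(M,D)\simeq\mathrm{Sh}(N,D),\qquad \mathrm{Mod}(\mathcal O)\simeq\mathrm{Mod}(p^*\mathcal O),\qquad \mathrm{QCoh}(\mathcal O)\simeq\mathrm{QCoh}(p^*\mathcal O),$$
*where $D$ is any complete category.*

*Proof.* Let $\rho$ be right Kan extension along $p$. A presheaf of sets $H$ is a sheaf exactly when $\mathrm{Hom}(-,H)$ inverts local bijections. As $p^*$ preserves local bijections, $\rho$ preserves sheaves of sets. On these it is right adjoint to an equivalence, so its unit and counit are invertible. The functors $\mathrm{Hom}(d,-)$ commute with $p^*$ and $\rho$, and they jointly detect sheaves and isomorphisms. This gives the first equivalence.

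The second holds because an equivalence preserves finite products, and hence module objects.

For the third, note that $b^*p^*F=(pb)^*F$, and that an arrow $a\to pb$ identifies the pair $(a^*\mathcal O,a^*F)$ with $((pb)^*\mathcal O,(pb)^*F)$. By (L1) and composition of covers, $F$ is quasi-coherent if and only if $p^*F$ is. ∎

### Descent

We use Hopkins's description of sheaves [H2, §5.5] in a strict form. For any $D$ there is an isomorphism of categories
$$\mathrm{Sh}(M,D)\cong\int_{X\in C}\mathrm{Fun}\big(M(X)^{op},\mathrm{Sh}(X,D)\big).\tag{3}$$
The right side is the category of families of functors $\Phi_X$ that are strictly natural in $X$. A sheaf $F$ gives $\Phi_X(a)=a^*F$, and a family gives $F(a)=\Phi_X(a)(1_X)$. These constructions are mutually inverse on presheaves, and $F$ is a sheaf exactly when every $a^*F$ is.

The inclusion of groupoids in categories preserves colimits. So (3) shows that $\mathrm{Sh}(-,D)$ turns colimits into limits. It also shows that
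$$\mathrm{Sh}(M\times K,D)\cong\mathrm{Fun}(K^{op},\mathrm{Sh}(M,D))$$
for a groupoid $K$.

Now let $(M_i)_{i\in I}$ be a small diagram in $P$, and let $K_i$ be the fundamental groupoid of $i/I$. The standard formulas for homotopy colimits and limits give
$$\mathrm{Sh}(\operatorname{hocolim}M_i,D)=\mathrm{Sh}\Big(\int^iM_i\times K_i,\,D\Big)\cong\int_i\mathrm{Fun}\big(K_i^{op},\mathrm{Sh}(M_i,D)\big)=\operatorname{holim}\mathrm{Sh}(M_i,D).\tag{4}$$

**Corollary 3** (compare [H2, 5.5 and 5.9]). *Let $\operatorname{hocolim}M_i\to M$ be a local equivalence. Then $\mathrm{Sh}(M,D)\simeq\operatorname{holim}\mathrm{Sh}(M_i,D)$ for every complete $D$. If $\mathcal O$ is a sheaf of rings on $M$ with restrictions $\mathcal O_i$ to $M_i$, then*
$$\mathrm{Mod}(\mathcal O)\simeq\operatorname{holim}\mathrm{Mod}(\mathcal O_i),\qquad \mathrm{QCoh}(\mathcal O)\simeq\operatorname{holim}\mathrm{QCoh}(\mathcal O_i).$$

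*Proof.* The first claim is (4) together with Corollary 2.

An object of $\operatorname{holim}\mathrm{Sh}(M_i)$ is a family $(F_i)$ with isomorphisms $f^*F_j\cong F_i$, for $f:i\to j$, compatible with composition. Products are computed componentwise. So a module over the ring object $(\mathcal O_i)$ is a compatible family of $\mathcal O_i$-modules.

Finally, each $K_i$ is connected, so every object of $M(X)$ is locally isomorphic to one coming from some $M_i$. As in Corollary 2, quasi-coherence can therefore be tested on the $M_i$. ∎

**Remark.** In [H2, 5.5] the first claim is stated for any $D$ with products, and also for presheaves. Formula (4) holds in that generality, but the passage from $\operatorname{hocolim}M_i$ to $M$ does not.

To see this, let $C$ be the four-element lattice $\{U\wedge V,\,U,\,V,\,X=U\vee V\}$. Take as covers the nonempty families whose join is the target. Let $N\subset X$ be the sieve generated by $U$ and $V$. Then $N\to X$ is a local equivalence. Sheaves on $X$ are pullback squares in $D$, whereas sheaves on $N$ are arbitrary cospans. So restriction is an equivalence only if $D$ has pullbacks, and a category with products and pullbacks is complete. For presheaves of sets, restriction from commutative squares to cospans is not an equivalence. Thus the hypotheses of Corollary 3 are needed even when $I$ is a point.

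## 5. The description of the weak equivalences

This section can be skipped by a reader who accepts [H1, Theorem 5.7] or takes (L1)–(L3) as the definition of weak equivalence. It uses only Section 2, which concerns local equivalences, formula (3), and the definition of Bousfield localization [Hi, Chapter 3].

We recall what that definition says here. For a cover $\{U_i\to X\}$, the groupoid $|U_\bullet|(Y)$ has as objects the pairs $(i,\,Y\to U_i)$. There is exactly one arrow between two objects with the same composite to $X$, and there are no other arrows. Thus $|U_\bullet|\to X$ is a local equivalence.

Write $\mathbf{Hom}$ for the groupoid of maps in $P$. The fibrant objects of $P_L$ are the *stacks*: those $S$ for which the map from $S(X)$ to the groupoid $\mathbf{Hom}(|U_\bullet|,S)$ of descent data is always an equivalence. A map $p$ between cofibrant objects is a weak equivalence if and only if $\mathbf{Hom}(p,S)$ is an equivalence for every stack $S$.

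**Proposition.** *For $p:N\to M$ the following are equivalent:*

1. *$p$ is a local equivalence;*
2. *$p^*:\mathrm{Sh}(M)\to\mathrm{Sh}(N)$ is an equivalence;*
3. *$p$ is a weak equivalence in $P_L$.*

*Proof.* **1 ⇒ 2** is Section 2.

**2 ⇒ 1.** The maps (2) are invertible for sheaves. For any presheaf $F$ we have $(p_!F)^\#\cong(p_!(F^\#))^\#$, by adjunction. So the composite $F\to p^*p_!F\to p^*((p_!F)^\#)$ is $F\to F^\#$ followed by an isomorphism. Hence $\eta$ is a local bijection.

If $F$ is represented by $b'$, then $\eta$ is the map
$$\mathrm{Hom}_{C/N}(-,b')\to\mathrm{Hom}_{C/M}(p(-),pb'),\qquad (u,\beta)\mapsto(u,p\beta).$$
Its local bijectivity gives (L2) and (L3). Also $(p_!1)^\#\cong1$, so $p_!1$ is locally nonempty. This is (L1).

It follows that local equivalences satisfy two-out-of-three.

**3 ⇒ 2.** We follow Hopkins's idea, with Section 2 supplying the gluing theorem. Levelwise equivalences are local equivalences, so we may assume that $N$ and $M$ are cofibrant.

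Let $\lambda$ be an infinite cardinal at least the number of arrows of $C$, and put $\kappa=2^\lambda$. Let $\mathrm{Sh}_\kappa(A)$ be the small category of sheaves on $A$ whose values are subsets of $\kappa$. Let $S_0(A)$ and $S_1(A)$ be the maximal subgroupoids of $\mathrm{Sh}_\kappa(A)$ and of its arrow category. Restricting to representables gives objects $S_0,S_1\in P$. Identifying a groupoid with its opposite by inversion, (3) gives
$$\mathbf{Hom}(A,S_n)\cong S_n(A).$$

By Section 2, $\mathrm{Sh}(X)\to\mathrm{Sh}(|U_\bullet|)$ is an equivalence. It restricts to an equivalence on $\mathrm{Sh}_\kappa$, because $F(Y)$ embeds in $\prod_iF(Y\times_XU_i)$, at most $\lambda$ factors are needed, and $\kappa^\lambda=\kappa$. So $S_0$ and $S_1$ are stacks, and both maps $S_n(M)\to S_n(N)$ are equivalences.

The hom-sets of $\mathrm{Sh}_\kappa(A)$ are the fibres of the fibration $S_1(A)\to S_0(A)\times S_0(A)$. Hence $\mathrm{Sh}_\kappa(M)\to\mathrm{Sh}_\kappa(N)$ is essentially surjective and fully faithful. Since $\lambda$ can be arbitrarily large, $p^*$ is an equivalence.

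**1 ⇒ 3.** By the implications already proved, fibrant replacement maps are local equivalences. By two-out-of-three we may therefore assume that $N$ and $M$ are stacks.

Then $\mathrm{Isom}(b,b')\to\mathrm{Isom}(pb,pb')$ is a local bijection between sheaves, so $p$ is levelwise fully faithful. Given $a\in M(X)$, choose a cover and arrows $\alpha_i:a|_{U_i}\to pb_i$. The arrows $\alpha_j\alpha_i^{-1}$ on the overlaps lift uniquely to a descent datum on the $b_i$. This datum glues to an object $b\in N(X)$, and the $\alpha_i$ glue to an isomorphism $a\cong pb$. So $p$ is a levelwise equivalence, hence a weak equivalence. ∎

## References

Numbered results in papers with an arXiv identifier refer to the arXiv versions.

[BC] L. Bartoli and O. Caramello, *Local fibrations and morphisms of relative toposes*, arXiv:2507.14379.

[DI] D. Dugger and D. C. Isaksen, *Weak equivalences of simplicial presheaves*, Contemp. Math. 346 (2004); arXiv:math/0205025.

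[Hi] P. S. Hirschhorn, *Model Categories and Their Localizations*, American Mathematical Society, 2003.

[H1] S. Hollander, *A homotopy theory for stacks*, Israel J. Math. 163 (2008), 93–124; arXiv:math/0110247.

[H2] S. Hollander, *Descent for quasi-coherent sheaves on stacks*, Algebr. Geom. Topol. 7 (2007), 411–437; arXiv:0708.2475.

[Ho] M. Hovey, *Morita theory for Hopf algebroids and presheaves of groupoids*, Amer. J. Math. 124 (2002), 1289–1318; arXiv:math/0105137.

[J] J. F. Jardine, *Fibred sites and stack cohomology*, Math. Z. 254 (2006), 811–836; arXiv:math/0406483.

[KM] A. Kock and I. Moerdijk, *Presentations of étendues*, Cahiers Topologie Géom. Différentielle Catég. 32 (1991), 145–164.

[MM] S. Mac Lane and I. Moerdijk, *Sheaves in Geometry and Logic*, Springer, 1992.

[SP] The Stacks Project Authors, *The Stacks Project*, chapter "Sheaves on Algebraic Stacks", section "Stackification and sheaves"; the comparison lemma is Tag 03A0.

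[St] A. E. Stanculescu, *Stacks and sheaves of categories as fibrant objects, II*, Theory Appl. Categ. 31 (2016), 330–364.
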